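\documentclass{amsart}
\usepackage{amsmath, amssymb}

\let\a\alpha
\let\b\beta
\let\d\delta
\let\f\varphi
\let\L\Lambda
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\P{\mathbb P}
\def\M{\mathrm M}
\def\Om{\Omega^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\st}[2]{\par\medskip\noindent{\bf (#1) #2:}}
\newcommand{\pf}{\par\medskip\noindent\emph{Proof:} }

\begin{document}

\title{two notions of semistability in arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

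\tableofcontents

\section{Introduction}

A sheaf $\F$ of pure dimension one on $\P^2$ is the cokernel of an injective morphism $\f:\A\to\B$ between direct sums of line bundles. We may take $\f$ to be \emph{minimal}, that is, without nonzero constant entries. The pair $\tau=(\A,\B)$ is then determined by $\F$, and we call it the \emph{type} of $\F$. Two notions of semistability apply here. Gieseker's notion concerns $\F$ and leads to the moduli space $\M(r,\chi)$ of sheaves with Hilbert polynomial $rt+\chi$. The notion of Dr\'ezet and Trautmann \cite{dt} concerns $\f$ and the action of the usually nonreductive group $G=\Aut(\A)\times\Aut(\B)$. It depends on a polarization $\L$. Let $W_o$ be the set of minimal injective morphisms $\A\to\B$ with semistable cokernel. There are three questions.
\begin{enumerate}
\item Which types occur in $\M(r,\chi)$, and in which codimension?
\item Is there a polarization for which a minimal injective morphism is semistable exactly when its cokernel is?
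\item Is $W_o\to\M(r,\chi)$ a good quotient onto a subvariety?
\end{enumerate}

These questions are the subject of Maican's paper \cite{maican}, whose results form a table of particular types. Question (2) has a positive answer there for the open stratum of $\M(n+1,n)$ and for a finite list of other strata. For several entries with $\gcd(r,\chi)>1$, among them the open stratum of $\M(9,6)$, question (3) is left open. Complete tables were found later for $r=4,5,6$ in \cite{dm}, \cite{five}, \cite{six}. For arbitrary $r$, the coarser stratification by the Hilbert function was studied by Le Potier \cite{lepotier} and by Choi and Chung \cite{cc}, who treat the existence, irreducibility and codimension of its strata. Chiantini and Migliore \cite{cm} found the degree matrices which represent a general plane curve. Yuan \cite{yuan} observed that a test on direct summands of a resolution is necessary for semistability, and proved its sufficiency in some cases.

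We answer question (1) for all $r$ and $\chi$. If $\A=\bigoplus\O(\a_i)$ and $\B=\bigoplus\O(\b_i)$, with degrees in decreasing order, then $\tau$ occurs if and only if $\a_i<\b_{i+1}$ for all $i$, see (2.2). This is the strict form of the condition in \cite{cm}. The codimension is computed at (6.1).

Questions (2) and (3) have a negative answer in general, but each has a corrected form which holds for every type. In section 3 we define a canonical polarization and prove:
\begin{quote}
\emph{A sheaf is semistable if and only if the minimal resolutions of all its small deformations are semistable} (3.3).
\end{quote}
In section 5 we sort the points of $\M(r,\chi)$ by the type of their polystable representative and prove:
\begin{quote}
\emph{Every stratum of every $\M(r,\chi)$ is a good quotient modulo $G$ of a dense open subset of $W_o$. The quotient is geometric over the stable points} (5.1).
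\end{quote}

We also find the exact range of questions (2) and (3), as they stand, for the sheaves with $h^0(\F(-1))=h^1(\F)=0$. These fill most of the table in \cite{maican}. Their type is determined by $r$, $\chi$ and $v=h^1(\F\otimes\Om(1))$. By duality we may assume that $r/2\le\chi\le r$, and then $v=0$ or $0<v<r-\chi$. When $\gcd(r,\chi)=1$, the answer to (3) is always positive. The table below lists all other positive answers to (3) and all positive answers to (2), see (4.5) and (5.3). Pairs stand for $(r,\chi)$.

\begin{center}
{\small
\begin{tabular}{|c|p{5.4cm}|p{5cm}|}
\hline
$v$ & the two notions agree & good quotient, $\gcd(r,\chi)>1$\\
\hline\hline
$0$ & $\chi=r$, $\chi=r-1$, $r=2\chi$, $r=2\chi-1$, $(6,4)$, $(7,5)$, $(8,5)$, $(8,6)$, $(9,6)$, $(9,7)$, $(10,6)$, $(10,8)$ & $\chi=r$, $r=2\chi$, $(6,4)$, $(8,6)$\\
\hline
$1$ & $r=2\chi$, $(5,3)$, $(6,4)$, $(7,4)$, $(7,5)$, $(8,5)$, $(8,6)$, $(9,6)$ & $(4,2)$, $(6,3)$, $(6,4)$\\
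\hline
$2$ & $(6,3)$, $(7,4)$, $(8,4)$, $(9,5)$ & $(6,3)$, $(8,4)$\\
\hline
$3$ & $(8,4)$, $(10,5)$ & $(10,6)$\\
\hline
$\ge4$ & never & $\gcd(r,\chi)=2$, $v=r-\chi-1$ and $4(r-\chi)>(2\chi-r)(2\chi-r-2)$\\
\hline
\end{tabular}}
\end{center}

Outside the middle column no polarization works, and the semistable morphisms for the canonical polarization do not even form an open set. For $v=0$, a negative answer to (3) means that $W_o$ has no good quotient at all (5.4). This is what happens for $\M(9,6)$. At (5.5) we settle all the entries marked ``unknown'' in \cite{maican}. For the remaining types we prove the general theorems above, but we do not list the cases in which (2) and (3) hold without correction. Statements from \cite{maican} are quoted with the numbering of the March 2007 arXiv version.

\section{Semistable Sheaves and Their Resolutions}

The field $k$ is algebraically closed of characteristic zero. Varieties are reduced and separated. A \emph{pure sheaf} is a nonzero coherent sheaf on $\P^2$ of pure dimension one. If its Hilbert polynomial is $rt+\chi$, its \emph{slope} is $p=\chi/r$. We also put
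\[
u=h^0(\F\otimes\Om(1)),\quad v=h^1(\F\otimes\Om(1)),\quad a=r-\chi,\quad b=2\chi-r=u-v.
\]
Note that $a=-\chi(\F(-1))$. The invariants and the resolutions of sheaves $\F'$, $\F''$, $\E'$, $\E''$ carry the corresponding primes. Riemann--Roch gives $\chi(\E'',\E')=-r'r''$, hence $\dim\Ext^1(\E'',\E')\ge r'r''$.

By \cite{simpson} and \cite[\S4.3]{hl} there is a good quotient $\pi:R\to\M(r,\chi)$ modulo $\GL(N)$. Here $R$ is the open subset of a Quot scheme which parametrizes semistable sheaves $\F$ with a basis of $H^0(\F(m))$, for a fixed large $m$. The orbits are the isomorphism classes. The closed orbit in the closure of the orbit of $\F$ is that of $\gr\F$, the direct sum of the Jordan--H\"older factors. By \cite{lepotier}, $\M(r,\chi)$ is irreducible of dimension $r^2+1$. Hence the stable locus $R^s$ is irreducible.

Every pure sheaf has a minimal resolution
\begin{equation}\tag{2.1}
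0\lra\A=\bigoplus_{i=1}^n\O(\a_i)\stackrel{\f}{\lra}\B=\bigoplus_{i=1}^n\O(\b_i)\lra\F\lra0,
\end{equation}
where $\a_1\ge\dots\ge\a_n$ and $\b_1\ge\dots\ge\b_n$. It comes from the minimal free resolution of $\bigoplus_jH^0(\F(j))$. Isomorphisms of sheaves lift to isomorphisms of minimal resolutions. Any injective morphism between sums of $n$ line bundles is the direct sum of an isomorphism and a minimal morphism, and its cokernel is pure or zero. See \cite[Theorem A]{beauville} and \cite[Theorem 20.2]{eisenbud}.

In (2.1) we have $\a_i<\b_i$, since otherwise the first $i$ columns of $\f$ would vanish below row $i-1$. Moreover,
\[
r=\sum(\b_i-\a_i),\qquad 2\chi=\sum(\b_i-\a_i)(\a_i+\b_i+3).
\]
The \emph{spectrum} of $\F$ is the list of the $r$ integers $\kappa$ with $\a_i<\kappa\le\b_i$, $i=1,\dots,n$. We have $\chi=\sum(\kappa+1)$ and $h^0(\F(j))=\sum\max(\kappa+j+1,0)$.

The dual $\F^D={\mathcal Ext}^1(\F,\O(-2))$ is resolved by the transpose of $\f$. Duality preserves semistability, replaces $p$ by $1-p$, interchanges $u$ and $v$, and gives $h^0(\F^D(-1))=h^1(\F)$, see \cite[\S9]{maican}.

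A \emph{block} of a morphism $\f:\A\to\B$ is a pair $(\A',\B')$ of direct summands, other than $(0,0)$ and $(\A,\B)$, such that $\f(\A')\subset\B'$. It is \emph{square} if $\A'$ and $\B'$ have the same rank. A square block of an injective $\f$ puts it in the form
\[
\left[\begin{array}{cc}\f'&\psi\\0&\f''\end{array}\right]
\]
and gives an extension $0\to\F'\to\F\to\F''\to0$ of the cokernels. Conversely, by the horseshoe lemma, every extension with $\Ext^1(\B'',\F')=0$ arises from such a matrix.

We call a type with $r>0$ \emph{admissible} if $\a_i<\b_{i+1}$ for $1\le i<n$. The spectrum of an admissible type has no gaps. In particular, there are finitely many admissible types with given $r$ and $\chi$.

\st{2.2}{Proposition} \emph{The type of a semistable sheaf is admissible. Conversely, a general minimal morphism of admissible type has irreducible determinant and stable cokernel.}

\pf Assume that $\a_i\ge\b_{i+1}$. By minimality, the first $i$ summands of $\A$ and $\B$ form a square block. The slope of a sheaf is a weighted average of the numbers $(\a_j+\b_j+3)/2$. For $j\le i<l$ we have
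\[
\a_j+\b_j>2\a_i\ge2\b_{i+1}>\a_l+\b_l.
\]
Hence $p'>p''$, and $\F$ is not semistable.

Let now the type be admissible. The case $n=1$ is clear. For $n\ge2$ consider the \emph{cyclic matrix}, whose only nonzero entries are
\[
\f_{ii}=x_0^{\b_i-\a_i},\qquad \f_{i+1,i}=x_1^{\b_{i+1}-\a_i},\qquad \f_{1n}=x_1^{\b_1-\a_n-1}x_2.
\]
It is minimal, and its determinant $x_0^r\pm x_1^{r-1}x_2$ is irreducible. Irreducibility is an open condition. When it holds, every nonzero subsheaf of the cokernel has finite colength, so the cokernel is stable. Q.e.d.

\medskip

We will often consider the condition
\begin{equation}\tag{$*$}
h^0(\F(-1))=h^1(\F)=0.
\end{equation}
For integers $e,u,v\ge0$, not all zero, let $T(e,u,v)$ be the type
\[
(e+v)\O(-2)\oplus u\O(-1)\lra v\O(-1)\oplus(e+u)\O.
\]
It has $r=2e+u+v$, $\chi=e+u$ and $a=e+v$. It is admissible if and only if $e\ge1$ or $uv=0$. The \emph{constant part} of a morphism is its component between the summands $\O(-1)$.

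\st{2.3}{Lemma} \emph{A pure sheaf satisfying $(*)$ has type $T(\chi-u,u,v)$. The cokernel $\F$ of any injective morphism between such bundles satisfies $(*)$, and the two cohomology groups of $\F\otimes\Om(1)$ are the kernel and the cokernel of the constant part.}

\pf From $h^0(\F(-1))=0$ we get $\b_i\le0$, and by duality $h^1(\F)=0$ gives $\a_i\ge-2$. Since $\a_i<\b_i$, the type has the stated shape, with $e\ge0$ by injectivity. The rest follows from the long exact sequences, because the only nonzero cohomology group of $\Om(-1)$, $\Om$, $\Om(1)$ is $H^1(\Om)=k$. Q.e.d.

\medskip

We call a pure sheaf \emph{ordinary} if its twist with $0<\chi\le r$ satisfies $(*)$ and $uv=0$. This is an open condition, so by (2.2) it holds on a dense open subset of $R^s$. Inspecting the types $T(e,u,0)$ and $T(e,0,v)$, we find for an ordinary sheaf of slope $p$
\begin{equation}\tag{2.4}
p-3<\a_i<p-\tfrac32<\b_j<p\qquad\text{for all } i,j.
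\end{equation}

\st{2.5}{Lemma} \emph{Consider flat families of sheaves over a variety with a marked point $t_0$. The following hold on a neighbourhood of $t_0$.}
\begin{enumerate}
\item[(i)] \emph{If $\F_{t_0}$ is the cokernel of an injective $\f:\A\to\B$ and $\Ext^1(\B,\F_{t_0})=0$, then $\f$ extends to a family of injective morphisms $\f_t$ with cokernels $\F_t$.}
\item[(ii)] \emph{If $\Ext^2(\E''_{t_0},\E'_{t_0})=0$, then every extension of $\E''_{t_0}$ by $\E'_{t_0}$ belongs to a flat family of extensions of $\E''_t$ by $\E'_t$.}
\end{enumerate}

\pf (i) By base change the surjection $\B\to\F_{t_0}$ extends to the family. The kernels form a flat deformation of $\A$, which is trivial near $t_0$ because $\Ext^1(\A,\A)=0$.

(ii) By the base change theorem for relative Ext sheaves \cite{lange}, the vanishing of $\Ext^2$ implies that the first relative Ext sheaf surjects onto $\Ext^1(\E''_{t_0},\E'_{t_0})$. Over an affine base its sections are extensions of the families. Q.e.d.

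\section{Semistable Morphisms of Sheaves}

A \emph{polarization} $\L$ gives a positive rational weight $\lambda_j$ to each summand $\O(j)$ of $\A$ and a positive rational weight $\mu_j$ to each summand $\O(j)$ of $\B$. Weights are extended additively, and it is required that $\lambda(\A)=\mu(\B)$. We use the definition of \cite{dt} in the form given by King's criterion, cf.\ \cite[(3.3)]{maican}.

\st{3.1}{Definition} A morphism $\f:\A\to\B$ is \emph{semistable} with respect to $\L$ if $\lambda(\A')\le\mu(\B')$ for every block $(\A',\B')$. It is \emph{stable} if all these inequalities are strict. The set of semistable morphisms is denoted by $W^{ss}(G,\L)$.

\medskip

Assume that $\A$ and $\B$ have equal rank and that $r>0$. Put $s=p-\frac32$ and choose an integer $K>\sum(\a_i-s)^2+\sum(\b_i-s)^2$. The \emph{canonical polarization} $\L_c$ is given by
\[
\lambda_j=\mu_j=K-(j-s)^2.
\]
For summands $\A'$, $\B'$ of equal rank we have
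\[
\mu(\B')-\lambda(\A')=-\sum(\b_i'-\a_i')(\a_i'+\b_i'-2s)=2(pr'-\chi').
\]
In particular $\lambda(\A)=\mu(\B)$. If $\rank\B'>\rank\A'$, then $\mu(\B')>\lambda(\A')$ by the choice of $K$. An injective morphism has no block with $\rank\B'<\rank\A'$. This proves:

\st{3.2}{Lemma} \emph{An injective morphism is $\L_c$-semistable if and only if $\chi'\le pr'$ for all its square blocks. It is $\L_c$-stable if and only if these inequalities are strict. Thus an injective morphism with semistable cokernel is $\L_c$-semistable, and a minimal one with stable cokernel is $\L_c$-stable.}

\medskip

The converse can fail because a destabilizing subsheaf need not come from a block, as was noticed in \cite[(4.4)]{maican}. A small deformation removes this defect.

\st{3.3}{Theorem} \emph{A pure sheaf $\F$ is (semi)stable if and only if, for every flat family $(\F_t)$ over a variety with $\F_{t_0}\simeq\F$, the minimal resolution of $\F_t$ is (semi)stable with respect to its canonical polarization for all $t$ near $t_0$.}

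\pf Necessity follows from (3.2) and the openness of (semi)stability for sheaves. Assume that $\F$ is not stable. Refining the Harder--Narasimhan filtration, we get a filtration $0=\F_0\subset\dots\subset\F_l=\F$, $l\ge2$, whose factors $\E_j$ are stable with slopes $p_1\ge\dots\ge p_l$. We have $p_1\ge p$, with strict inequality if $\F$ is not semistable.

By Serre duality $\Ext^2(\E_j,\F_{j-1})=\Hom(\F_{j-1},\E_j(-3))^*=0$. We let each $\E_j$ vary in the corresponding $R^s$ and apply (2.5)(ii) successively. We obtain a deformation $\F_t$ of $\F$ over an irreducible variety. Its general member has a filtration with ordinary factors $\E_{j,t}$ of slopes $p_j$.

Let $\A_j\to\B_j$ be the minimal resolutions of these factors, and let $i<j$. By (2.4), all summands of $\A_i\otimes\B_j^\vee$ have degree greater than $-3$, so $\Ext^1(\B_j,\E_{i,t})=0$. The horseshoe lemma now gives a triangular resolution $\bigoplus\A_j\to\bigoplus\B_j$ of $\F_t$. By (2.4) again, all summands of $\B_i\otimes\A_j^\vee$ have positive degree, so this resolution is minimal. Its square block $(\A_1,\B_1)$ has slope $p_1$. By (3.2) the resolution is not stable, and it is not semistable if $p_1>p$. Q.e.d.

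\medskip

Under condition $(*)$ the deformations can be taken inside one space of matrices.

\st{3.4}{Corollary} \emph{Let $(\A,\B)=T(e,u,v)$. An injective morphism $\f:\A\to\B$ has semistable cokernel if and only if it lies in the interior of $W^{ss}(G,\L_c)$ in $\Hom(\A,\B)$.}

\pf The injective morphisms with semistable cokernel form an open set, which is contained in $W^{ss}(G,\L_c)$ by (3.2). If $\Coker\f$ is not semistable, lift the family from the preceding proof to a family $\f_t$, using (2.5)(i). For general $t$, the morphism $\f_t$ is the direct sum of an isomorphism and of a minimal morphism having a square block of slope greater than $p$. So $\f_t$ is not semistable. Q.e.d.

\section{Sheaves $\F$ with $h^0(\F(-1))=0$ and $h^1(\F)=0$}

For an extension $0\to\F'\to\F\to\F''\to0$ of pure sheaves we denote the connecting map by
\[
\d:H^0(\F''\otimes\Om(1))\lra H^1(\F'\otimes\Om(1)).
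\]
Thus $u=u'+u''-\rank\d$ and $v=v'+v''-\rank\d$. Note that $u'\le u$, that $v''\le v$, and that $p'-p$ has the sign of $ab'-a'b$. We say that $\F'$ is \emph{visible} if it comes from a square block of the minimal resolution of $\F$. In that case $\F'\oplus\F''$ has the same type as $\F$.

\st{4.1}{Lemma} \emph{Assume that $\F$ satisfies $(*)$. Then $\F'$ is visible if and only if $\F'$ and $\F''$ satisfy $(*)$ and $\d=0$.}

\pf Necessity follows from (2.3). If $\F'$ and $\F''$ satisfy $(*)$, then $\Ext^1(\B'',\F')=0$, so the horseshoe lemma applies. By (2.3) the constant part of the resulting matrix has rank $u'+u''-u=\rank\d$. So the matrix is minimal when $\d=0$. Q.e.d.

\st{4.2}{Lemma} \emph{Let $\F$ have type $T(e,u,v)$. Assume that $\F'$ has no pure quotient of slope $\le0$ and that $\F''$ has no subsheaf of slope $\ge1$. If $\F'$ is not visible, then}
\[
\text{(I)}\quad a'\ge1,\ \ b'\le u-3,\qquad\text{\emph{or}}\qquad\text{(II)}\quad e\ge3,\ \ a'\ge2,\ \ b'\le u-1.
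\]

\pf Let $\E$ be a pure sheaf. A nonzero section of $\E(-1)$ gives a subsheaf $\O_C(1)\subset\E$, where $C$ is a curve. The space $H^0(\Om(2))=k^3$ injects into $H^0(\Om(2)|_C)$. Thus $h^0(\E(-1))\ne0$ implies $u(\E)\ge3$. Dually, $h^1(\E)\neq0$ implies $v(\E)\ge3$.

We always have $h^0(\F'(-1))=h^1(\F'')=0$, so $a'=h^1(\F'(-1))$. By (4.1) there are three cases.

Assume that $h^0(\F''(-1))\ne0$. This space injects into $H^1(\F'(-1))$, so $a'\ge1$. Also $b''\ge3-v$, hence $b'=u-v-b''\le u-3$.

Assume that $h^1(\F')\ne0$. Then $h^1(\F'(-1))\neq0$, so $a'\ge1$. Also $b'=u'-v'\le u-3$.

Assume that both sheaves satisfy $(*)$ and that $\d\ne0$. Then $v'\ge1$ and $u''\ge1$. If $e'=0$, then $\F'$ has the quotient $\Coker(v'\O(-2)\to v'\O(-1))$, of slope $0$. If $e''=0$, then $\F''$ has the subsheaf $\Coker(u''\O(-1)\to u''\O)$, of slope $1$. So $e',e''\ge1$. We get $e=e'+e''+\rank\d\ge3$, $a'=e'+v'\ge2$ and $b'=u'-v'\le u-1$. Q.e.d.

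\medskip

We now construct subsheaves which are not visible. For $e,v\ge0$ and $u\ge3$ let $T^+(e,u,v)$ be the admissible type
\[
(e+v+1)\O(-2)\oplus(u-3)\O(-1)\lra v\O(-1)\oplus(e+u-3)\O\oplus\O(1).
\]
A sheaf $\E$ of this type has the same invariants $r,\chi,u,v$ as a sheaf of type $T(e,u,v)$. It has $h^1(\E)=0$, but $h^0(\E(-1))=1$. We write $\F_\eps$ for the extension given by $\eps\in\Ext^1(\E'',\E')$.

\st{4.3}{Lemma} \emph{Let $\E'$ have type $T(e',u',v')$ with $e'\ge1$.}
\begin{enumerate}
\item[(i)] \emph{Let $\E''$ have type $T(e'',u'',v'')$, and let $v',u''\ge1$. Then some $\F_\eps$ has type $T(e'+e''+1,u'+u''-1,v'+v''-1)$. If $v'=1$, this holds for general $\eps$.}
\item[(ii)] \emph{Let $\E''$ have type $T^+(e'',u'',v'')$. Assume that some summand $\O(-2)$ of $\A'$ is mapped into $\chi'\O$, which is automatic if $v'=0$. Then some $\F_\eps$ has type $T(e'+e'',u'+u'',v'+v'')$. If $v'=0$, this holds for general $\eps$.}
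\end{enumerate}
\emph{In case (i), and in case (ii) with $a''\ge1$, there are two nonproportional such classes.}

\pf The map $\d$ depends linearly on $\eps$. Each $\psi:\A''\to\B'$ defines an extension through the triangular matrix of section 2. For this extension $\d$ is, up to sign, the surjection $H^0(\E''\otimes\Om(1))\to H^1(\A''\otimes\Om(1))$ followed by the constant part of $\psi$. In case (i) this surjection is bijective, so $\d$ can be prescribed arbitrarily. We take it of rank one.

In case (ii) let $\xi\in H^1(\E'(-1))=k^{a'}$ be the image under the connecting map of a fixed generator of $H^0(\E''(-1))$. We need a class with $\xi\ne0$ and $\d=0$. The linear map $\eps\mapsto\xi$ is surjective because $\Ext^1(\A'',\E')=0$. This settles the case $v'=0$.

In general there is an exact sequence
\[
0\lra H^0(\Om(2))\lra H^0(\E''\otimes\Om(1))\lra H^1(\A''\otimes\Om(1))\lra0,
\]
and on the first term $\d$ is multiplication by $\xi$. The sheaf $\N=\Coker(\O(-2)\to\chi'\O)$ maps to $\E'$. The space $H^1(\N(-1))=H^2(\O(-3))$ injects into $H^1(\E'(-1))=H^2(\A'(-1))$. Choose $\eps$ such that $\xi$ generates the image. Since $H^1(\N\otimes\Om(1))=0$, the map $\d$ vanishes on $H^0(\Om(2))$. Subtracting the class defined by a suitable $\psi$ makes $\d$ zero and does not change $\xi$.

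For the last assertion, add to $\eps$ a nonzero class on which $\d$, respectively both $\xi$ and $\d$, vanish. Such a class exists because $r'r''>v'u''$ in case (i), and $r'r''\ge r'(u''+1)>v'u''+a'$ in case (ii). Q.e.d.

\medskip

The next lemma allows us to treat all polarizations at once.

\st{4.4}{Lemma} \emph{Let $\f_0:\A\to\B$ be a minimal injective morphism with square-free determinant and without square blocks. Then each block of $\f_0$ is also a block of a minimal injective morphism with stable cokernel.}

\pf Decompose $\A$ and $\B$ into line bundles compatibly with the block. Let $L$ be the vector space of matrices which vanish in all positions where $\f_0$ vanishes. Its elements are minimal and have the given block. It is enough to show that a general one has irreducible determinant.

The matrix $\f_0$ has no zero submatrix of size $i\times(n-i)$, $0<i<n$. By a theorem of Frobenius \cite[\S9.2]{br}, a matrix with this property whose nonzero entries are independent variables has irreducible determinant. Let $D$ be the affine hypersurface defined by that determinant. Forms of positive degree take arbitrary values at two distinct points. Hence
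\[
\{(\f,x,y)\in L\times\P^2\times\P^2:\ x\ne y,\ \det\f(x)=\det\f(y)=0\}
\]
is a locally trivial bundle over the pairs of distinct points, with fiber the product of $D\times D$ and an affine space. So it is irreducible.

Its generic fiber over $L$ is $C\times C$ minus the diagonal, where $C$ is the generic curve $\det\f=0$. If $C$ had several geometric components $C_i$, then $\bigcup_i C_i\times C_i$ and $\bigcup_{i\ne j}C_i\times C_j$ would both be Galois invariant, contradicting irreducibility. So $C$ is geometrically irreducible. It is reduced because $\det\f_0$ is square-free. Q.e.d.

\st{4.5}{Theorem} \emph{Let $T(e,u,v)$ be admissible, with $u\ge v$. The following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{$W_o$ is the set of minimal injective morphisms in $W^{ss}(G,\L_c)$;}
\item[(b)] \emph{$W_o$ is the set of minimal injective morphisms in $W^{ss}(G,\L)$ for some $\L$;}
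\item[(c)] \emph{$(u-3)a\le b$ and, if $e\ge3$, also $(u-1)a\le2b$.}
\end{enumerate}
\emph{If these conditions fail, then $W^{ss}(G,\L_c)$ is not open.}

\pf Assume (c), and let $\F$ be a sheaf of the given type which is not semistable. Since $h^0(\F(-1))=0$, all its subsheaves have slope at most $1$. Hence $\frac12\le p<1$. Let $\F'$ be the step of the Harder--Narasimhan filtration containing exactly the factors of slope greater than $p$. The slope hypotheses of (4.2) hold, and $ab'>a'b\ge0$. Case (I) would give $(u-3)a>b$. Case (II) would give $e\ge3$ and $(u-1)a>2b$. So $\F'$ is visible, and (a) follows from (3.2). Clearly (a) implies (b).

Assume that (c) fails. Using (2.2), choose sheaves $\E'$, $\E''$ with irreducible determinants, of types
\[
\begin{array}{lll}
T(1,u-3,0), & T^+(e-1,3,v), & \text{if }(u-3)a>b,\\
T(1,u,1), & T(e-2,1,v), & \text{otherwise.}
\end{array}
\]
In the first case $u\ge4$ and $e\ge1$, and in the second case $u\ge2$ and $e\ge3$, so these types exist and are admissible. After moving $\E''$ by a general projective transformation, the two supports meet transversally at $r'r''$ points which are smooth on both curves. Both sheaves are line bundles on their supports near these points. So $\Ext^1(\E'',\E')$ is the direct sum of $r'r''$ local Ext groups of dimension one.

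Let $\eps$ be general. Then $\F=\F_\eps$ splits at none of these points. By (4.3) it has type $T(e,u,v)$. It is not semistable, because $ab'>a'b$.

We claim that the minimal resolution $\f_0$ of $\F$ has no square block. The sheaf $\F$ has just two nonzero subsheaves with pure quotient, one on each component of the support. One is $\E'$, which is not visible by (4.1). The other one, $\F_2$, injects into $\E''$. This injection is not surjective at any intersection point, since the extension does not split there. Hence $\F/\F_2$ has multiplicity $r'$ and Euler characteristic at least $\chi'+r'r''>r'$. It therefore violates $(*)$, and $\F_2$ is not visible. This proves the claim.

Let $\L$ be a polarization with $W_o\subset W^{ss}(G,\L)$. By (4.4) every block of $\f_0$ satisfies the inequality in (3.1). So $\f_0$ is $\L$-semistable, and (b) fails. Finally, $\f_0$ lies in $W^{ss}(G,\L_c)$, but not in its interior by (3.4). Q.e.d.

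\st{4.6}{Remark} Recall that $a=e+v$ and $b=u-v$. Condition (c) holds whenever $u\le1$ or $a\le1$. For $u\ge2$ and $a\ge2$ it holds precisely in these cases:
\begin{itemize}
\item $v=0$: \ $e=2$, $u\le6$; \ or $e=3$, $u\le3$; \ or $e=4$, $u=2$;
\item $v=1$: \ $e=1$, $u\le5$; \ or $e=2$, $u\le4$;
\item $v=2$ or $3$: \ $e\le2$, $u\le3$.
\end{itemize}
This gives the middle column of the table in the introduction.

\section{Applications to Moduli Spaces}

A \emph{good quotient} of a variety $W$ modulo $G$ is an affine, surjective, invariant morphism $q:W\to X$ to a variety with two properties: $\O_X=(q_*\O_W)^G$, and $q$ sends closed invariant sets to closed sets and disjoint ones to disjoint ones. It is \emph{geometric} if its fibers are orbits.

Fix an admissible type $\tau$ and let $\eta:W_o\to\M(r,\chi)$ send $\f$ to the class of its cokernel. Let $X_\tau$ be the set of points of $\M(r,\chi)$ whose polystable representative has type $\tau$, and put $W_*=\eta^{-1}(X_\tau)$. By (2.2) the sets $X_\tau$ are nonempty and form a finite partition of $\M(r,\chi)$. The idea of comparing $W_*$ with a subvariety of $R$ is taken from \cite[(7.14)]{maican} and \cite{dm}.

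\st{5.1}{Theorem} \emph{The set $X_\tau$ is a locally closed, irreducible, normal subvariety of $\M(r,\chi)$. The set $W_*$ is open and dense in $W_o$, and $\eta:W_*\to X_\tau$ is a good quotient modulo $G$. It is geometric over the stable points. In particular, $X_\tau=W_o/G$ if $\gcd(r,\chi)=1$.}

\pf Let $h_\tau(j)=h^0(\F(j))$ for $\F$ of type $\tau$. Write $\tau\preceq\tau'$ if $h_\tau\le h_{\tau'}$ and if, in the case $h_\tau=h_{\tau'}$, the bundle $\B$ is a direct summand of $\B'$. This is a partial order, because $h_\tau$ and $\B$ determine $\A$.

Over a reduced base on which the Hilbert function is constant, the spaces $H^0(\F(j))$ form vector bundles. The multiplicity of $\O(-j)$ in $\B$ is the dimension of
\[
C_j=\Coker\big(H^0(\O(1))\otimes H^0(\F(j-1))\lra H^0(\F(j))\big),
\]
so it is upper semicontinuous there. Together with the semicontinuity of the Hilbert function, this shows that the subsets $R_{\succeq\tau}$ and $R_{\succ\tau}$ of $R$ are closed.

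A closed invariant subset of $R$ meets a fiber of $\pi$ exactly when it contains the closed orbit of that fiber. Hence, with $U$ the complement of $\pi(R_{\succ\tau})$,
\[
X_\tau=\pi(R_{\succeq\tau})\cap U,\qquad W_*=\eta^{-1}(U).
\]
So $X_\tau$ is locally closed and $W_*$ is open. It is dense by (2.2). Let $S=R_{\succeq\tau}\cap\pi^{-1}(U)$, with the reduced structure. It consists of the sheaves $\F$ such that both $\F$ and $\gr\F$ have type $\tau$. It is closed and invariant in $\pi^{-1}(U)$, and $\GL(N)$ is linearly reductive. So $S\to X_\tau$ is a good quotient.

Let $Y$ be the set of points $s\in S$ together with a minimal resolution $\A\to\B\to\F_s$. We construct it as a variety in two steps. Over $S$ the spaces $C_j$ and $\Hom(\B,\F_s)$ form vector bundles. A map $\B\to\F_s$ starts a minimal resolution exactly when it gives a basis of each $C_j$. Over the variety of such maps, the kernels $\K$ are all isomorphic to $\A$, so the spaces $\Hom(\A,\K)$ form a vector bundle. In it we take the isomorphisms. Each step removes from a vector bundle the zero set of a determinant which vanishes identically on no fiber. Thus $\rho:Y\to S$ is affine and has local sections. Its fibers are $G$-orbits, by the uniqueness of minimal resolutions. Consequently $\rho$ identifies invariant functions on $Y$ with functions on $S$, locally over $S$, and closed invariant subsets of $Y$ with closed subsets of $S$.

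A point of $Y$ is the same as a morphism $\f\in W_*$ with a basis of $H^0((\Coker\f)(m))$, and this holds in families. So $Y$ is also the frame bundle of a vector bundle on $W_*$. The action of $\GL(N)$ on it commutes with that of $G$, and $\rho$ is $\GL(N)$-equivariant.

Let $V\subset X_\tau$ be affine and open, and denote its preimages by a subscript. Then $S_V$ and $Y_V$ are affine, hence so is $W_{*V}=Y_V/\GL(N)$. Moreover,
\[
\O(W_{*V})^G=\O(Y_V)^{G\times\GL(N)}=\O(S_V)^{\GL(N)}=\O(V).
\]
Through $Y$, closed $G$-invariant subsets of $W_*$ correspond to closed $\GL(N)$-invariant subsets of $S$ with the same image in $X_\tau$, and disjointness is preserved. So $\eta:W_*\to X_\tau$ is a good quotient. As $W_*$ is open in a vector space, $X_\tau$ is irreducible and normal. Over a stable point the fiber is a single orbit. Q.e.d.

\medskip

We now ask when the whole of $W_o$ can be used. The obstruction is the following.

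\st{5.2}{Lemma} \emph{Let $\E'$, $\E''$ be nonisomorphic stable sheaves of the same slope. Consider a flat family of semistable sheaves $\F_t$, none isomorphic to $\E'\oplus\E''$. For $\eps\ne0$ the set $\{t:\F_t\simeq\F_\eps\}$ is closed. Nonproportional classes give disjoint sets.}

\pf Consider the closed set on which $\F_t$ is stable equivalent to $\E'\oplus\E''$ and both $\Hom(\E',\F_t)$ and $\Hom(\F_\eps,\F_t)$ are nonzero. On this set $\F_t$ is a nonsplit extension of $\E''$ by $\E'$. The kernel of a nonzero map $\F_\eps\to\F_t$ is $0$ or $\E'$. In the second case $\F_t$ would split. So the map is an isomorphism, which proves the first statement. An isomorphism between two nonsplit extensions preserves $\E'$ and induces scalars on $\E'$ and $\E''$, which proves the second. Q.e.d.

\medskip

Put $d=\gcd(r,\chi)=\gcd(a,b)$, and let $r_0,\chi_0,a_0,b_0$ be the quotients of $r,\chi,a,b$ by $d$. Thus $\chi_0=a_0+b_0$ and $r_0=2a_0+b_0$.

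\st{5.3}{Theorem} \emph{Let $T(e,u,v)$ be admissible, with $u\ge v$. The following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{$\eta$ is a good quotient of $W_o$ onto a subvariety of $\M(r,\chi)$;}
\item[(b)] \emph{$W_*=W_o$;}
\item[(c)] \emph{one of the following holds:}
\begin{enumerate}
\item[(c1)] \emph{$d=1$, or $a=0$, or $u=0$;}
\item[(c2)] \emph{$(r,\chi,v)$ is one of $(6,3,1)$, $(6,3,2)$, $(6,4,0)$, $(8,4,2)$, $(8,6,0)$;}
\item[(c3)] \emph{$d=2$, $e=1$ and $a_0>\binom{b_0}{2}$.}
\end{enumerate}
\end{enumerate}

\pf By (5.1), (b) implies (a).

\medskip

\emph{(c) implies (b).} It suffices to show that, for semistable $\F$ of the given type, every proper subsheaf $\F'$ of slope $p$ is visible. Indeed, we can then pass from $\F$ to $\gr\F$ in steps without changing the type. For $d=1$ there is no such subsheaf. For $a=0$ the sheaves $\F'(-1)$ and $\F''(-1)$ have no cohomology. So $\F'$ and $\F''$ satisfy $(*)$ with $v'=0$, and (4.1) applies.

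In the other cases $0<p<1$, the slope hypotheses of (4.2) hold, and $b'\ge b_0\ge0$. This excludes (I) and (II) if $u=0$, and also if $e\le2$ and $b_0>u-3$. The latter covers (c2). It also covers (c3) with $b_0=0$, where $u=1$.

There remains (c3) with $b_0\ge1$. We show that $\F'$ does not exist. Both $\F'$ and $\F''$ would be stable, with invariants $r_0,\chi_0$. Regard $\A$ as a subsheaf of $\B$ and let $\K\subset\B$ be the preimage of $\F'$. Put
\[
\A_0=u\O(-1)\subset\B_0=\chi\O,\qquad\K_0=\K\cap\B_0.
\]
Let $\T$ be the torsion subsheaf of $\K_0/\A_0$ and let $\J$ be the quotient by $\T$. It is torsion-free of rank $e=1$.

Restriction to a general line gives $h^0(\F')\le r_0<2\chi_0=h^0(\F)$. So the subsheaf $\B_0/\K_0$ of $\F''$ is nonzero. Its slope is less than $1$, hence $H^1((\B_0/\K_0)(-1))\ne0$, hence $H^2(\K_0(-1))\neq0$. By Serre duality there is a nonzero map $\K_0\to\O(-2)$. It vanishes on $\A_0$, so it embeds $\J$ into $\O(-2)$.

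The sheaf $(\K/\A_0)/\T$ is an extension of $\K/\K_0\subset v\O(-1)$ by $\J$, so it has no sections. The exact sequence
\[
0\lra a\O(-2)\lra(\K/\A_0)/\T\lra\F'/\T\lra0
\]
gives $H^0(\F'/\T)=0$. Every nonzero quotient of $\F'$ has positive Euler characteristic, so $\F'=\T$. Thus the inclusion $\F'\to\F$ factors through $\B_0/\A_0$. Since $H^1((\B_0/\A_0)(-1))=0$, the map $H^1(\F'(-1))\to H^1(\F(-1))$ is zero. Therefore $h^0(\F''(-1))=h^1(\F'(-1))=a_0$.

The spectrum of $\F''$ has no gaps by (2.2), and it has a negative entry because $p<1$. The number of its nonnegative entries is $h^0(\F'')-h^0(\F''(-1))=b_0$. Their sum is $h^0(\F''(-1))=a_0$. Hence $a_0\le0+1+\dots+(b_0-1)$, contradicting (c3).

\medskip

\emph{(a) implies (c).} Assume that (c) fails. Then $d\ge2$ and $a,u,e\ge1$. We will find nonisomorphic stable sheaves $\E'$, $\E''$ of slope $p$ and two nonproportional classes whose extensions have type $T(e,u,v)$, while $\E'\oplus\E''$ has a different type. By (5.2), a fiber of $\eta$ then contains two disjoint nonempty closed invariant sets, so (a) fails.

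\emph{Case $e\ge3$.} If $b>0$, put $a'=a-a_0$ and $b'=b-b_0$. Since $2\le a'\le a-1$, we can write $a'=e'+v'$ with $1\le e'\le e-2$ and $1\le v'\le v+1$. Put $u'=b'+v'$. If $b=0$, put $e'=u'=v'=1$. In both cases put
\[
(e'',u'',v'')=(e-1-e',\,u+1-u',\,v+1-v').
\]
Then $e'',u''\ge1$, and both triples have slope $p$. Choose stable sheaves of these types with different supports, and apply (4.3)(i).

\emph{Case $e=2$.} If $a_0\ge2$, then $b_0\ge1$ and $\chi_0\ge3$. Let $\E'$ be the cokernel of the cyclic matrix of type $T(2,\chi_0-2,a_0-2)$. This matrix maps the first summand $\O(-2)$ into $\chi_0\O$. Let $\E''$ be stable of type $T^+(0,\chi-\chi_0,a-a_0)$, and apply (4.3)(ii).

If $a_0=1$, apply (4.3)(ii) to stable sheaves of types $T(1,b_0,0)$ and $T^+(1,\chi-\chi_0-1,v)$. This requires $(d-1)\chi_0\ge4$. The exceptions are $(d,\chi_0)=(2,1)$, $(3,1)$, $(4,1)$, $(2,2)$, $(2,3)$, and they all fall under (c1) or (c2).

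\emph{Case $e=1$.} Put $c=\chi-r_0=(d-2)a_0+(d-1)b_0$. We have $a_0\le\binom c2$. For $d=2$ this is the failure of (c3). For $d\ge3$ and $b_0\ge1$ it follows from $c\ge a_0+2$. For $d\ge3$ and $b_0=0$ we have $a_0=1$ and $c=d-2\ge2$, because $d=3$ gives $(6,3,2)$.

Let $Z$ be a general set of $\binom c2-a_0$ points. The sheaf $\I=\I_Z(c-1)$ is $0$-regular, with $h^0(\I(-1))=a_0$ and $h^0(\I)=\chi-\chi_0$. In its minimal resolution $\A_1\to\B_1$ the summands of $\A_1$ have degree $\ge-1$, and those of $\B_1$ have degree $\ge0$. Since $\I$ is torsion-free, these degrees satisfy $\a_i<\b_{i+1}$. Thus the type
\[
\A_1\oplus(v+1)\O(-2)\lra\B_1\oplus v\O(-1)
\]
is admissible. Let $\E''$ be the cokernel of a general minimal morphism of this type. It is stable. Replace $\I$ by the cokernel of the component $\A_1\to\B_1$ of this morphism. The listed cohomological properties of $\I$ are unchanged, and we have an exact sequence
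\[
0\lra(v+1)\O(-2)\lra\I\oplus v\O(-1)\lra\E''\lra0.
\]
In particular $h^0(\E''(-1))=a_0>0$ and $v''=v$.

Choose a map $\chi\O\to\I$ which is surjective on sections. Its kernel $\N$ is locally free of rank $u$ and degree $1-c$. We have $H^1(\N)=H^2(\N(-1))=0$, so $\N(1)$ is $0$-regular, hence globally generated. By Bertini's theorem a general map $u\O(-1)\to\N$ is injective and degenerates along a smooth curve, of degree $u+1-c=r_0$. Its cokernel $\E'$ is stable, with Euler characteristic $\chi(\N)=\chi_0$.

As $H^1(\N(2))=0$, the map $(v+1)\O(-2)\to\I$ lifts to $\chi\O$. Together, these maps give a minimal morphism of type $T(1,u,v)$. By the snake lemma it is injective, and its cokernel is an extension of $\E''$ by $\E'$. In particular $\E''$ has slope $p$ and $h^0(\E'(-1))=0$, so $\E'\not\simeq\E''$. By semicontinuity, a general extension $\F_\eps$ satisfies $(*)$ and $v(\F_\eps)\le v$. Also $v(\F_\eps)\ge v''=v$. So a general extension has type $T(1,u,v)$. Since $r'r''\ge2$, we get two nonproportional classes. Q.e.d.

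\medskip

For the open stratum a stronger conclusion holds.

\st{5.4}{Theorem} \emph{Let $r/2\le\chi\le r$ and let $W_o$ be the set of injective morphisms}
\[
(r-\chi)\O(-2)\oplus(2\chi-r)\O(-1)\lra\chi\O
\]
\emph{with semistable cokernel. Then $W_o$ admits a good quotient modulo $G$ if and only if $\gcd(r,\chi)=1$, or $\chi=r$, or $r=2\chi$, or $(r,\chi)$ is $(6,4)$ or $(8,6)$.}

\pf The list is condition (5.3)(c) for $v=0$, so it is sufficient. Assume that it fails and that $q$ is a good quotient of $W_o$. Take $\E'$, $\E''$ and the classes $\eps_1$, $\eps_2$ from the preceding proof. We have $\Ext^2(\E'',\E')=0$. Let $\E'$ and $\E''$ vary in the corresponding varieties $R^s$. By (2.5) we get two families $\f_{1,t}$, $\f_{2,t}$ in $W_o$ over an irreducible base. Their cokernels are extensions of $\E''_t$ by $\E'_t$, and $\Coker\f_{i,t_0}=\F_{\eps_i}$.

For general $t$ the sheaves $\E'_t$ and $\E''_t$ are ordinary, so $v'=0$. By (4.1), each $\f_{i,t}$ is then equivalent to a triangular matrix with diagonal terms $\f'_t$, $\f''_t$. Scaling the term $\psi$ to zero, we see that both orbit closures contain $\f'_t\oplus\f''_t\in W_o$. Hence $q(\f_{1,t})=q(\f_{2,t})$ for general $t$, and therefore for $t=t_0$. But by (5.2), $\f_{1,t_0}$ and $\f_{2,t_0}$ lie in disjoint closed invariant sets. This is a contradiction. Q.e.d.

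\st{5.5}{Corollary} \emph{The entries marked ``unknown'' in the table of \cite{maican} are as follows.}
\begin{enumerate}
\item[(i)] \emph{For $(r,\chi,v)=(4,2,1)$, $(6,4,1)$, $(6,3,2)$ the stratum is a geometric quotient of $W_o$. For $(6,3,1)$ it is a good quotient.}
\item[(ii)] \emph{For $(8,6,1)$ and $(9,6,1)$ the map $\eta$ is not a good quotient onto its image. For $(9,6,0)$ the set $W_o$ has no good quotient.}
\item[(iii)] \emph{For the semistable sheaves in $\M(3l,3)$, $l\ge2$, with $h^0(\F(-1))=1$ and $h^1(\F)=0$, the map from the space of their resolutions to the moduli space is not a good quotient onto its image.}
\end{enumerate}

\pf Parts (i) and (ii) follow from (5.3) and (5.4). In the first three cases $e=1$. A visible subsheaf would have $e'=0$ or $e''=0$, and an admissible type with $e=0$ has slope $0$ or $1$. So all semistable sheaves of these three types are stable.

For (iii), let $\E''$ be an ordinary stable sheaf in $\M(l,1)$. Let $\E'$ be a stable sheaf of the admissible type
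\[
\O(-3)\oplus(2l-4)\O(-2)\lra(2l-4)\O(-1)\oplus\O(1).
\]
It lies in $\M(2l,2)$ and has $h^0(\E'(-1))=h^1(\E')=1$ and $h^1(\E'(1))=0$. Since $\Ext^1(\A'',\E')=0$, the connecting map $H^0(\E'')\to H^1(\E')$ is an isomorphism for a general extension. Thus a general extension satisfies the conditions in (iii), while the direct sum does not. Apply (5.2). Q.e.d.

\medskip

The three geometric quotients in (i) are known from \cite{dm} and \cite{six}. In \cite{six} the quotient for $(6,3,1)$ is shown to be categorical. Part (iii) with $l=2$, together with its dual, shows that the geometric quotients asserted for $\M(6,3)$ in \cite[(7.14) and \S9]{maican} must be restricted to stable sheaves, as is done in \cite{six}.

\section{Computation of Codimensions}

We write $\hom$ for the dimension of $\Hom$. Let $\nu$ be the number of pairs $(i,j)$ with $\a_i=\b_j$.

\st{6.1}{Proposition} \emph{For every admissible type $\tau=(\A,\B)$, the codimension of $X_\tau$ in $\M(r,\chi)$ is}
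\[
\nu+\hom(\A,\B(-3))+\hom(\B,\A(-3))-\hom(\A,\A(-3))-\hom(\B,\B(-3)).
\]
\emph{In particular, it is $uv$ for the type $T(e,u,v)$.}

\pf The minimal morphisms form a vector space of dimension $\hom(\A,\B)-\nu$. Let $\f\in W_o$ have stable cokernel $\F$. Its stabilizer in $G$ maps onto $\Aut(\F)=k^*$. The kernel consists of the pairs $(1+\theta\f,1+\f\theta)$ with $\theta\in\Hom(\B,\A)$. All these pairs are invertible because $\f$ is minimal, and they are distinct because $\f$ is injective. By (5.1),
\[
\dim X_\tau=\hom(\A,\B)-\nu-\hom(\A,\A)-\hom(\B,\B)+\hom(\B,\A)+1.
\]
On the other hand,
\[
r^2=-\chi(\F,\F)=\chi(\A,\B)+\chi(\B,\A)-\chi(\A,\A)-\chi(\B,\B).
\]
Serre duality gives $\chi(\A,\B)=\hom(\A,\B)+\hom(\B,\A(-3))$, and likewise for the other three terms. Subtracting $\dim X_\tau$ from $r^2+1$ yields the formula. Q.e.d.

\end{document}
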